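\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title{Anomalous response of the random-phase Sine-Gordon model\\
below the Cardy--Ostlund temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the random-phase Sine-Gordon model on $\Z^2$ at any nonzero
coupling and for all $\beta^2<4\pi$, the whole range in which a glass phase is
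predicted. We prove that a typical sample does not respond to external sources
as the free field does: in a box of side $L$ there are multiscale sources,
depending on the sample, for which the squared response error exceeds a fixed
multiple of $\log L$ plus their energy. For the hierarchical version of the
model we prove that the susceptibility is self-averaging if and only if
$\beta^2\geq4\pi$, again at every coupling. Both proofs apply Bessel's
inequality to the partition function, one scale at a time.
\end{abstract}

\section{Introduction}

This article is about the random-phase Sine-Gordon measure
\begin{equation}\label{eq:model}
 \dd\nu_\theta=\frac{1}{Z}\exp\Big(\lambda\sum_{x\in\Lambda}
 \cos(\beta\varphi_x+\theta_x)\Big)\dd\mu ,
 \qquad \Lambda=\{0,\dots,L-1\}^2 .
\end{equation}
Here $\mu$ is the lattice Gaussian Free Field with zero boundary values. Its
covariance is $G=(-\Delta)^{-1}$, where
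$\Delta\psi(x)=\sum_{y\sim x}(\psi(y)-\psi(x))$. The phases $\theta_x$ are
independent and uniform on $[0,2\pi)$, and $\beta^2$ plays the role of the
temperature. The measure describes a crystal surface on a disordered substrate,
a planar array of flux lines, and the random-field XY model without vortices.

Cardy and Ostlund \cite{CO} predicted a transition at $\beta^2=4\pi$. Above this
temperature the disorder should be irrelevant on large scales. Below it the
model should be a glass \cite{Fisher} with height variance of order $(\log L)^2$
\cite{TD}. The glass is hard to detect. By the statistical tilt symmetry
\cite{SVBO}, the disorder averages of all connected correlations equal those of
$\mu$ at every temperature. For this reason Hwa and Fisher \cite{HF} proposed to
identify the glass by the response of a single sample to an external source,
which should differ from the free response at order one on all large scales. A
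second difficulty is the lack of positivity. The Coulomb gas expansion of $Z$
has random phases, so nothing obviously prevents the effective disorder from
cancelling once it has left the perturbative regime.

These predictions are supported by renormalisation group computations near the
transition \cite{RLW} and by simulations \cite{ZLH}. On the rigorous side,
Garban and Sep\'ulveda \cite{GS} proved logarithmic lower bounds on the
fluctuations at high temperature, and Ott and Schweiger \cite{OS} proved such
bounds for solid-on-solid models with shifted fibres. These results concern the
high-temperature phase. The low-temperature predictions are discussed as open
questions in \cite{DHP,DEHP}. Hierarchical models of this type without disorder
are analysed in \cite{BH}. We are not aware of an earlier proof that the
response of \eqref{eq:model} is anomalous on large scales at a fixed positive
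temperature.

Our starting point is that one Fourier coefficient of $Z$ in the phases is known
exactly. A unit charge at $x$ has weight of order
$e^{-\beta^2G(x,x)/2}\approx L^{-\beta^2/4\pi}$. The squares of these weights sum
to $L^{2-\beta^2/2\pi}$, which diverges precisely when $\beta^2<4\pi$. Bessel's
inequality then forces $Z$ to vary. The point is to locate this variation, since
$\log Z$ has large and harmless microscopic fluctuations at every temperature.
We do so by determining the position of the charge one scale at a time, using
only smooth shifts of the phases. Projection on single-site variables is a
standard tool since Aizenman and Wehr \cite{AW}, and the comparison of branching
with squared attenuation is familiar from trees \cite{KS,CCST}.

\subsection{Results}

Write $\varphi(h)=(h,\varphi)=\sum_xh(x)\varphi_x$. Let $\langle\cdot\rangle$ be
the expectation under $\nu_\theta$, and $\langle\cdot\rangle^f$ the expectation
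under the probability measure proportional to $e^{\varphi(f)}\dd\nu_\theta$. The
symbols $\E$ and $\Var$ refer to the phases. The \emph{response error} is
\[
 \rho(h;f)=\langle\varphi(h)\rangle^f-\langle\varphi(h)\rangle-(h,Gf).
\]
It vanishes when $\lambda=0$, and it always has mean zero. Its derivative in $f$
at $0$ is the difference between the covariances of $\nu_\theta$ and $\mu$, which
is the quantity considered in \cite{HF}. We measure it on one test function per
scale.

\begin{definition}\label{def:boxes}
Fix an integer $K\geq1$ and put $b=2K+1$. Enumerate $\{1,3,\dots,2K-1\}^2$ as
$p_1,\dots,p_{K^2}$, and fix $\Psi\in C_c^\infty((0,1)^2)$ with $\Psi=j$ on
$b^{-1}(p_j+[0,1]^2)$ for each $j$. For a box $Q=z+\{0,\dots,r-1\}^2$, with $r$
a positive power of $b$, define its children and its profile by
\[
 Q^j=z+\tfrac rb\,p_j+\{0,\dots,\tfrac rb-1\}^2,\qquad
 \psi_Q(y)=\Psi\Big(\frac{y-z}{r}\Big).
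\]
Thus $\psi_Q$ is supported in $Q$ and equals $j$ on $Q^j$. Let $L\geq b$,
$n=\lfloor\log_bL\rfloor$, $N=n+1$ and $Q_0=\{0,\dots,b^n-1\}^2$. Let $\cC$ be
the set of the $K^{2n}$ sites that descend from $Q_0$ in $n$ generations. Each
$x\in\cC$ determines boxes $Q_0\supset\dots\supset Q_n=\{x\}$, with
$Q_k=Q_{k-1}^{j_k}$, and functions
\[
 h_k=-\Delta\psi_{Q_{k-1}}\quad(1\leq k\leq n),\qquad h_N=n^{-1/2}\delta_x .
\]
\end{definition}

The energies $(h_k,Gh_k)$ are bounded uniformly in $k$ and $L$, see Appendix
\ref{app}. For $v\in\R^N$ and $|s|\leq\pi/\beta$ we switch on the sources
$v_kh_k$ one after another, from small scales to large ones, and record the error
at the current scale:
\begin{equation}\label{eq:rk}
 r_k(s,v)=\max_{0\leq\tau\leq1}\Big|\rho\Big(h_k;\ \tau v_kh_k+\sum_{j>k}v_jh_j
 -s\Delta\delta_x\Big)\Big|,\qquad 1\leq k\leq N .
\end{equation}
The term containing $s$ amounts to a change of the single phase $\theta_x$. Set
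\[
 \cE_x=\sup_{s,v}\sum_{k=1}^N\Big(r_k(s,v)^2-\frac{v_k^2}{144}\Big)\geq0,
 \qquad \kappa(\lambda)=\frac{I_1(\lambda)}{I_0(\lambda)},
\]
where $I_m$ are the modified Bessel functions. Note that $\kappa(\lambda)\neq0$
for $\lambda\neq0$.

\begin{theorem}\label{thm:lattice}
Let $0<\beta^2<4\pi$ and $0<\eta<2-\beta^2/2\pi$. There are $K$ and $C$,
depending only on $\beta$ and $\eta$, such that for all $\lambda\neq0$ and
$L\geq b$
\[
 \frac1{|\cC|}\sum_{x\in\cC}\E\big[e^{-20\,\cE_x}\big]
 \leq C\kappa(\lambda)^{-2}L^{-\eta}.
\]
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:lattice}, choose $x$ uniformly from $\cC$.
There is $c=c(\beta,\eta)>0$ such that, with probability at least
$1-C\kappa(\lambda)^{-2}L^{-\eta/2}$, some source
$f=\sum_kv_kh_k-s\Delta\delta_x$ satisfies
\[
 \sum_{k=1}^Nr_k(s,v)^2\geq c\,\big(\log L+(f,Gf)\big).
\]
\end{corollary}

\begin{proof}
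By Markov's inequality, $\cE_x>\frac\eta{40}\log L$ with the stated probability.
Now use the definition of $\cE_x$ and the bound $(f,Gf)\leq C(1+|v|^2)$ of Lemma
\ref{lem:green}.
\end{proof}

So the error is a fixed fraction of the free response, and its square is at least
proportional to the number of scales. Microscopic scales cannot account for this
(Remark \ref{rem:micro}). Since $\kappa(\lambda)\sim\lambda/2$ for small
$\lambda$, Theorem \ref{thm:lattice} takes effect once
$L\geq|\lambda|^{-(1+\varepsilon)/(1-\beta^2/4\pi)}$, for any fixed
$\varepsilon>0$. Up to $\varepsilon$ this is the predicted Larkin length. The
estimate is also uniform as $\lambda\to\infty$, where \eqref{eq:model} becomes
the discrete Gaussian model on a random substrate.

Theorem \ref{thm:lattice} falls short of the full physical picture in three ways.
The source depends on the sample, whereas \cite{HF} predicts an anomaly for a
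fixed source. We do not prove the $(\log L)^2$ law. And although the
renormalisation group suggests that $\cE_x$ stays bounded for $\beta^2>4\pi$, we
do not prove this.

In the hierarchical model we can remove the first and third restrictions. Let
$L=2^n$ and $\sigma=\frac{\log2}{2\pi}$. Attach independent $\mathcal N(0,\sigma)$
variables $\zeta_B$ to the dyadic squares $B\subseteq\Lambda$ of side at least
$2$. In \eqref{eq:model}, replace $\mu$ by the law of these variables and put
$\varphi_x=\sum_{B\ni x}\zeta_B$, which has variance $\frac1{2\pi}\log L$. The
normalised susceptibility of the macroscopic mode is
\[
 \chi_n=\sigma^{-1}\big(\langle\zeta_\Lambda^2\rangle
 -\langle\zeta_\Lambda\rangle^2\big).
\]

\begin{theorem}\label{thm:hier}
In the hierarchical model $\E\chi_n=1$, and for every $\lambda\neq0$ the
following hold.
\begin{enumerate}
\item If $\beta^2>4\pi$, then
$cL^{2-\beta^2/2\pi}\leq\Var\chi_n\leq CL^{2-\beta^2/2\pi}$, with $c,C>0$
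depending on $\beta$ and $\lambda$.
\item If $\beta^2=4\pi$, then $\Var\chi_n\to0$.
\item If $0<\beta^2<4\pi$, then $\liminf_n\Var\chi_n\geq c$, with $c>0$ depending
only on $\beta$.
\end{enumerate}
\end{theorem}

In this model, therefore, the criterion of Hwa and Fisher holds exactly below the
Cardy--Ostlund temperature, whatever the strength of the disorder.

\medskip
\noindent\textbf{Structure of the article.} Section \ref{sec:prelim} expresses
the response through the partition function and records three elementary
estimates. Theorem \ref{thm:lattice} is proved in Section \ref{sec:proof} and
Theorem \ref{thm:hier} in Section \ref{sec:hier}. Appendix \ref{app} contains the
bounds on the Green function and on the energies.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sources and shifts}

Put $u=\theta/\beta$ and
$W(t)=e^{\lambda\cos\beta t}=\sum_{m\in\Z}I_m(\lambda)e^{im\beta t}$, and define
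\[
 Z(u)=\int\prod_{y\in\Lambda}W(\varphi_y+u_y)\,\dd\mu,\qquad F=\log Z .
\]
The function $F$ is smooth and $2\pi/\beta$-periodic in each coordinate. Since
$u$ is uniform on the corresponding torus, every nonnegative periodic function
$\Phi$ satisfies
\begin{equation}\label{eq:stat}
 \E[\Phi(u+\psi)]=\E[\Phi(u)]\qquad\text{for each fixed }\psi\in\R^\Lambda .
\end{equation}
The change of variables $\varphi\mapsto\varphi-Gf$ gives
\begin{equation}\label{eq:CM}
 F(u+Gf)=F(u)+\log\langle e^{\varphi(f)}\rangle-\tfrac12(f,Gf).
\end{equation}
Identities \eqref{eq:stat} and \eqref{eq:CM} together are the tilt symmetry of
\cite{SVBO}. Differentiating \eqref{eq:CM} in $f$ in the direction $h$, we find
\begin{equation}\label{eq:rho}
 \rho(h;f)=\partial_{Gh}F(u+Gf)-\partial_{Gh}F(u).
\end{equation}
The response error thus measures how far $F$ is from being affine.

\subsection{Dependence on one phase}

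\begin{lemma}\label{lem:site}
For all $u$, $x$ and $s$ we have $|\partial_{u_x}F(u)|\leq8\pi/\beta$ and
$|F(u+s\delta_x)-F(u)|\leq c_\beta:=8\pi^2/\beta^2$.
\end{lemma}

\begin{proof}
Let $q(s)=F(u+s\delta_x)$. Apply \eqref{eq:CM} with $f=-s\Delta\delta_x$, for
which $(f,Gf)=4s^2$. It shows that $q(s)+2s^2$ is convex, so $q''\geq-4$. The
derivative $q'$ has period $2\pi/\beta$ and vanishes somewhere, hence
$|q'|\leq8\pi/\beta$. For the second bound we may assume $|s|\leq\pi/\beta$.
\end{proof}

Define the zeroth and first harmonics in the phase at $x$ by
\[
 \bar Z_x(u)=\frac\beta{2\pi}\int_{-\pi/\beta}^{\pi/\beta}Z(u+s\delta_x)\,\dd s,
 \qquad
 T_xU(u)=\frac\beta{2\pi}\int_{-\pi/\beta}^{\pi/\beta}
 U(u+s\delta_x)e^{-i\beta s}\,\dd s .
\]
By Lemma \ref{lem:site}, $\bar Z_x\geq e^{-c_\beta}Z$. The function $W$ is entire
and bounded on horizontal strips, so $\bar Z_x$ is entire and bounded on every set
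where $\operatorname{Im}u$ is bounded.

\begin{lemma}\label{lem:charge}
With $G_x=G\delta_x$,
\[
 T_xZ(u)=\kappa(\lambda)\,e^{i\beta u_x}\,e^{-\beta^2G(x,x)/2}\,
 \bar Z_x(u+i\beta G_x).
\]
\end{lemma}

\begin{proof}
Let $H(\varphi)=\prod_{y\neq x}W(\varphi_y+u_y)$. Integrating over $s$ gives
\[
 \bar Z_x(u)=I_0(\lambda)\int H\,\dd\mu,\qquad
 T_xZ(u)=I_1(\lambda)e^{i\beta u_x}\int e^{i\beta\varphi_x}H\,\dd\mu .
\]
The identity
$\int e^{z\varphi_x}H\,\dd\mu=e^{z^2G(x,x)/2}\int H(\varphi+zG_x)\,\dd\mu$
holds for real $z$, and both sides are entire. Take $z=i\beta$.
\end{proof}

\subsection{A Bessel inequality}

Let $\gamma$ be the standard Gaussian measure on $\R$, and let
$C_\beta=\sum_{m\in\Z}e^{-\beta^2m^2/2}\geq1$.

\begin{lemma}\label{lem:bessel}
For $U\in L^2(\gamma)$,
\[
 \sum_{j\in\Z}\Big|\int U(t)e^{-i\beta jt}\gamma(\dd t)\Big|^2
 \leq C_\beta\int|U|^2\,\dd\gamma .
\]
\end{lemma}

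\begin{proof}
The functions $e^{i\beta jt}$ have Gram matrix $e^{-\beta^2(j-j')^2/2}$ in
$L^2(\gamma)$. By Schur's test its operator norm is at most $C_\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm:lattice}}\label{sec:proof}

For $x\in\cC$ put $e_k=Gh_k$, so that
\[
 e_k=\psi_{Q_{k-1}}\quad(k\leq n),\qquad e_N=n^{-1/2}G_x .
\]
Let $g_k=\partial_{e_k}F$ and $v\cdot e=\sum_kv_ke_k$. By \eqref{eq:rho},
\begin{equation}\label{eq:rk2}
 r_k(s,v)=\max_{0\leq\tau\leq1}\Big|g_k\Big(u+s\delta_x+\tau v_ke_k
 +\sum_{j>k}v_je_j\Big)-g_k(u)\Big| .
\end{equation}
Adding the shifts in the order $k=N,\dots,1$ therefore gives
\begin{equation}\label{eq:affine}
 \Big|F(u+s\delta_x+v\cdot e)-F(u+s\delta_x)-\sum_kg_k(u)v_k\Big|
 \leq\sum_kr_k(s,v)|v_k| .
\end{equation}
We have no useful bound on the slopes $g_k(u)$, which are expected to be large in
the glass phase. We remove them by exponential factors carrying integer labels
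$\ell=(\ell_1,\dots,\ell_N)$, and we sum over the labels.

Define the frequencies
\[
 \omega_k=\beta j_k\quad(k\leq n),\qquad
 \omega_N=\beta n^{-1/2}G(x,x)+\beta n^{1/2}.
\]
Starting from $U_0=Z$ and $S_0=F$, define for $1\leq k\leq N$
\begin{align}
 U_k(u)&=\int U_{k-1}(u+te_k)\,e^{-(\ell_k+i\omega_k)t}\,\gamma(\dd t),
 \label{eq:U}\\
 S_k(u)&=\sup_{t\in\R}\Big\{S_{k-1}(u+te_k)-\ell_kt-\frac{t^2}8
 +|\ell_k-g_k(u+te_k)|\Big\},\label{eq:S}
\end{align}
and finally
\[
 U_{N+1}=T_xU_N,\qquad S_{N+1}(u)=\sup_{|s|\leq\pi/\beta}S_N(u+s\delta_x).
\]
All these functions are bounded, measurable and periodic. Equation \eqref{eq:S}
is the dynamic programming equation for an optimisation over the shifts, with the
scale as time. Its value function $S_k$ will normalise $U_k$.

For $k\leq n$, the pair $(U_k,S_k)$ depends on $x$ and $\ell$ only through $Q_k$
and $\ell_1,\dots,\ell_k$. Moreover $e_k$, $g_k$ and $S_k$ depend on $x$ only
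through $Q_{k-1}$. The choice of the child $Q_k$ enters through $\omega_k$ alone.

\begin{proposition}\label{prop:upper}
We have
\[
 \sum_{x\in\cC}\ \sum_{\ell\in\Z^N}\E\big[e^{-2S_{N+1}}|U_{N+1}|^2\big]
 \leq(5C_\beta)^N .
\]
\end{proposition}

\begin{proof}
For $0\leq k\leq N$, let $B_k$ be the sum of $\E[e^{-2S_k}|U_k|^2]$ over all
choices of $Q_{\min(k,n)}$ and of $\ell_1,\dots,\ell_k$. Then $B_0=1$.

Fix $1\leq k\leq n$, the box $Q_{k-1}$ and the labels $\ell_1,\dots,\ell_k$. By
Lemma \ref{lem:bessel},
\[
 \sum_{j_k}|U_k(u)|^2\leq C_\beta\int|U_{k-1}(u+te_k)|^2e^{-2\ell_kt}\,
 \gamma(\dd t).
\]
By \eqref{eq:S}, for every $t$,
\[
 e^{-2S_k(u)}e^{-2\ell_kt}\leq e^{t^2/4}\,e^{-2S_{k-1}(u+te_k)}\,
 e^{-2|\ell_k-g_k(u+te_k)|}.
\]
We combine these bounds and sum over $\ell_k$, using
$\sum_{m\in\Z}e^{-2|m-y|}\leq3$ for all $y\in\R$. This gives
\[
 \sum_{\ell_k,j_k}e^{-2S_k(u)}|U_k(u)|^2\leq3C_\beta\int
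 \big(e^{-2S_{k-1}}|U_{k-1}|^2\big)(u+te_k)\,e^{t^2/4}\,\gamma(\dd t).
\]
Take the expectation, and use \eqref{eq:stat} and
$\int e^{t^2/4}\gamma(\dd t)=\sqrt2$. We obtain $B_k\leq5C_\beta B_{k-1}$.

For $k=N$ there is no sum over children, and the same argument applies with the
Cauchy--Schwarz inequality in place of Lemma \ref{lem:bessel}. Lastly,
$e^{-2S_{N+1}(u)}|U_{N+1}(u)|^2$ is at most the average over $s$ of
$(e^{-2S_N}|U_N|^2)(u+s\delta_x)$. By \eqref{eq:stat}, the sum in the statement
is at most $B_N$.
\end{proof}

The constant lost at each step does not depend on $K$, while each step
distinguishes $K^2$ children. We now compute $U_{N+1}$ and see that no
cancellation occurs in it.

\begin{lemma}\label{lem:exact}
For all $x\in\cC$, $\ell\in\Z^N$ and $u$,
\[
 |U_{N+1}(u)|=|\kappa(\lambda)|\,e^{-\beta^2(G(x,x)+n)/2}
 \int\bar Z_x(u+v\cdot e)\,e^{-\ell\cdot v}\,\gamma^{\otimes N}(\dd v).
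\]
\end{lemma}

\begin{proof}
The operator $T_x$ commutes with shifts, so
\[
 U_{N+1}(u)=\int T_xZ(u+v\cdot e)\,e^{-(\ell+i\omega)\cdot v}\,
 \gamma^{\otimes N}(\dd v).
\]
Put $a=\beta n^{1/2}$, so that $i\beta G_x=iae_N$. Since $e_k(x)=j_k$ for
$k\leq n$, the choice of the frequencies gives
\[
 e^{i\beta(v\cdot e)(x)}e^{-i\omega\cdot v}=e^{-iav_N}.
\]
By Lemma \ref{lem:charge},
\[
 U_{N+1}(u)=\kappa(\lambda)e^{i\beta u_x-\beta^2G(x,x)/2}
 \int\bar Z_x(u+v\cdot e+iae_N)\,e^{-iav_N-\ell\cdot v}\,
 \gamma^{\otimes N}(\dd v).
\]
In the integral over $v_N$ we move the contour to $v_N=t-ia$ with $t\in\R$. This
is allowed because $\bar Z_x$ is entire and bounded on the strip in between. The
argument of $\bar Z_x$ becomes real, and
\[
 -(\ell_N+ia)(t-ia)-\tfrac12(t-ia)^2
 =-\ell_Nt-\tfrac12t^2-\tfrac12a^2+ia\ell_N .
\]
Taking absolute values proves the claim.
\end{proof}

\begin{proposition}\label{prop:lower}
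For all $x\in\cC$ and $u$,
\[
 \sum_{\ell\in\Z^N}e^{-2S_{N+1}(u)}|U_{N+1}(u)|^2\geq\kappa(\lambda)^2
 \exp\big(-\beta^2G(x,x)-(\beta^2+8)N-4c_\beta-20\,\cE_x\big).
\]
\end{proposition}

\begin{proof}
We keep a single term of the sum, the one in which each $\ell_k$ is an integer
nearest to $g_k(u)$.

\textbf{Step 1.} We bound $S_{N+1}$ from above. Iterating \eqref{eq:S},
\[
 S_{N+1}(u)=\sup_{s,v}\Big\{F(u+s\delta_x+v\cdot e)-\ell\cdot v-\frac{|v|^2}8
 +\sum_k\Big|\ell_k-g_k\Big(u+s\delta_x+\sum_{j\geq k}v_je_j\Big)\Big|\Big\}.
\]
Write $r_k=r_k(s,v)$. By \eqref{eq:rk2}, \eqref{eq:affine} and Lemma
\ref{lem:site}, the expression in braces is at most
\[
 F(u)+c_\beta+\sum_k\Big[(r_k+\tfrac12)|v_k|-\frac{v_k^2}8+r_k+\tfrac12\Big].
\]
Now $(r+\frac12)|t|\leq\frac{t^2}{16}+4(r+\frac12)^2$ and
$4(r+\frac12)^2+r+\frac12\leq9r^2+3$. The $k$-th bracket is therefore at most
$9(r_k^2-v_k^2/144)+3$, and
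\begin{equation}\label{eq:Sbound}
 S_{N+1}(u)\leq F(u)+c_\beta+9\,\cE_x+3N .
\end{equation}

\textbf{Step 2.} We bound $U_{N+1}$ from below. By \eqref{eq:affine} with $s=0$
and $r_k|v_k|\leq r_k^2+v_k^2/4$,
\[
 F(u+v\cdot e)\geq F(u)+\sum_kg_k(u)v_k-\cE_x-|v|^2 .
\]
We use $\bar Z_x\geq e^{-c_\beta}Z$ and Jensen's inequality. The terms linear in
$v$ have mean zero, so
\[
 \int\bar Z_x(u+v\cdot e)e^{-\ell\cdot v}\gamma^{\otimes N}(\dd v)
 \geq\exp\big(F(u)-c_\beta-\cE_x-N\big).
\]
Together with Lemma \ref{lem:exact} and \eqref{eq:Sbound}, this gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Propositions \ref{prop:upper} and \ref{prop:lower}, with the bound on $G(x,x)$
from Lemma \ref{lem:green}, give
\[
 \sum_{x\in\cC}\E\big[e^{-20\,\cE_x}\big]\leq C\kappa(\lambda)^{-2}
 \big(5C_\beta e^{\beta^2+8}\big)^nL^{\beta^2/2\pi},
\]
where $C$ depends only on $\beta$. Since $K\geq b/3$ and $b^{n+1}>L$, we have
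$|\cC|=K^{2n}\geq9^{-n}b^{-2}L^2$. With $M=45\,C_\beta e^{\beta^2+8}$ and
$n\leq\log L/\log b$, it follows that
\[
 \frac1{|\cC|}\sum_{x\in\cC}\E\big[e^{-20\,\cE_x}\big]
 \leq Cb^2\kappa(\lambda)^{-2}\,L^{\beta^2/2\pi-2+\log M/\log b}.
\]
The number $M$ does not depend on $K$. Choose $K$ so large that
$\log M/\log b\leq2-\beta^2/2\pi-\eta$.
\end{proof}

\begin{remark}\label{rem:micro}
If $k\leq n$ and $Q_{k-1}$ has side $r$, Lemma \ref{lem:site} gives
$|g_k|\leq Cr^2$, hence $r_k\leq2Cr^2$. All boxes of side at most
$(\log L)^{1/5}$ together contribute $O((\log L)^{4/5})$ to $\sum_kr_k^2$. For
large $L$ they can be omitted from Corollary \ref{cor}, after halving $c$.
\end{remark}

\section{The hierarchical model}\label{sec:hier}

In this section we prove Theorem \ref{thm:hier}. Here the children of a box are
independent, which lets us work with a single scale and no supremum.

\subsection{The recursion}

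Integrals, the norm $\|\cdot\|$ of $L^2$ and the Fourier coefficients
$\hat p(m)=\int p(t)e^{-im\beta t}$ refer to the normalised Lebesgue measure on
$\mathbb T=\R/\frac{2\pi}\beta\Z$. Let $P_\tau=e^{\tau\partial^2/2}$ be the heat
semigroup on $\mathbb T$, and write $\osc=\sup-\inf$.

Let $p_n$ be the probability density on $\mathbb T$ for which $p_n(t)$ is
proportional to the partition function at $L=2^n$ with phases $\theta_x+\beta t$.
Then $p_0(t)=W(t+u)/I_0(\lambda)$ with $u$ uniform, and in law
\begin{equation}\label{eq:rec}
 p_n=P_\sigma q,\qquad q=\frac{p^1p^2p^3p^4}{\int p^1p^2p^3p^4},
\end{equation}
where $p^1,\dots,p^4$ are independent copies of $p_{n-1}$. The law $\Pi_n$ of
$p_n$ is invariant under rotations of $\mathbb T$. Differentiating the Gaussian
convolution in \eqref{eq:rec} twice gives $\chi_n=1+\sigma(\log p_n)''(0)$. By
rotation invariance,
\begin{equation}\label{eq:chi}
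 \E\chi_n=1,\qquad\Var\chi_n=\sigma^2\,\E\|(\log p_n)''\|^2 .
\end{equation}

Let $\mathcal P$ be the image under $P_\sigma$ of the probability measures on
$\mathbb T$. The heat kernel is smooth and strictly positive. Hence $\mathcal P$
is compact in $C^\infty(\mathbb T)$, and its elements are uniformly bounded
below. The rotation invariant laws on $\mathcal P$ form a weakly compact set
$\mathcal M$, and \eqref{eq:rec} defines a continuous map
$\cR:\mathcal M\to\mathcal M$. We have $\Pi_n\in\mathcal M$ and
$\Pi_{n+1}=\cR\Pi_n$ for $n\geq1$. The point mass at $p=1$ is a fixed point,
which we call the trivial law.

For $p$ with law $\Pi\in\mathcal M$, define the continuous functionals
\[
 D(\Pi)=\E\|(\log p)'\|^2,\qquad O(\Pi)=\E\osc\log p,\qquad
 A_m(\Pi)=\E|\hat p(m)|^2\leq1 .
\]
Each of $D$ and $O$ vanishes only at the trivial law. The set
$\Sigma(\Pi)=\{m:A_m(\Pi)>0\}$ is symmetric and contains $0$. Put
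\[
 \Gamma_m=4e^{-m^2\beta^2\sigma}=2^{2-m^2\beta^2/2\pi}.
\]

\subsection{Dissipation and growth}

The first lemma is the energy inequality for the viscous Burgers equation. The
link between this equation and the renormalisation of pinned systems is due to
\cite{BBM}.

\begin{lemma}\label{lem:diss}
Let $d\geq1$ and $\Sigma(\Pi)\subseteq d\Z$. Then $D(\cR\Pi)\leq\Gamma_dD(\Pi)$,
and the inequality is strict unless $\Pi$ is trivial.
\end{lemma}

\begin{proof}
Let $w_\tau=(\log P_\tau q)'$. At each point of $\mathbb T$, $w_0$ is a sum of
four independent centred variables, so $\E\|w_0\|^2=4D(\Pi)$. The function $w$
solves $\partial_\tau w=\frac12w''+ww'$, has mean zero and has period
$2\pi/(d\beta)$. Therefore
\[
 \frac{\dd}{\dd\tau}\|w_\tau\|^2=-\|w_\tau'\|^2\leq-d^2\beta^2\|w_\tau\|^2 ,
\]
and $\|w_\sigma\|^2\leq e^{-d^2\beta^2\sigma}\|w_0\|^2$.

Equality forces $w_\tau$ to lie in the span of $\cos d\beta t$ and
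$\sin d\beta t$ for all $\tau\in[0,\sigma]$. Then
$ww'=\partial_\tau w-\frac12w''$ lies in this span too. But it is a pure harmonic
of order $2d$, so it vanishes and $w=0$.
\end{proof}

\begin{lemma}\label{lem:growth}
With $\Sigma=\Sigma(\Pi)$ we have $\Sigma(\cR\Pi)=\Sigma+\Sigma+\Sigma+\Sigma$.
For $m\neq0$,
\[
 A_m(\cR\Pi)\geq\Gamma_m\,e^{-6O(\Pi)}A_m(\Pi).
\]
\end{lemma}

\begin{proof}
Rotate the four densities by independent uniform angles $t_1,\dots,t_4$, which
does not change their joint law. Then
$\widehat{P_\sigma q}(m)=e^{-m^2\beta^2\sigma/2}X/Y$, where
\[
 X=\sum_{m_1+\dots+m_4=m}\ \prod_{j=1}^4\hat p^j(m_j)e^{im_j\beta t_j},\qquad
 Y=\int\prod_{j=1}^4p^j(\cdot+t_j)>0 .
\]
By Parseval's identity in the angles and by independence,
$\E|X|^2=\sum_{m_1+\dots+m_4=m}\prod_jA_{m_j}(\Pi)$. This proves the first claim.

For the second, let $M_j=\sup p^j\leq e^{\osc\log p^j}$. Each $p^i$ has integral
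one, so $Y\leq\min_i\prod_{j\neq i}M_j$, and this bound does not involve the
angles. The average of $|X|^2$ over the angles is at least
$\sum_i|\hat p^i(m)|^2$. Hence
\[
 \E\frac{|X|^2}{Y^2}\geq\sum_{i=1}^4\E\Big[|\hat p^i(m)|^2\prod_{j\neq i}
 M_j^{-2}\Big]=4A_m(\Pi)\big(\E M_1^{-2}\big)^3\geq4A_m(\Pi)e^{-6O(\Pi)},
\]
by independence and Jensen's inequality.
\end{proof}

The same proof applies to the law of $p_0$, for which
$|\hat p_0(1)|=|\kappa(\lambda)|$. Thus $1\in\Sigma(\Pi_n)$ for all $n$.

\subsection{Proof of Theorem \ref{thm:hier}}

We first compare the functionals with $\Var\chi_n$. For $p\in\mathcal P$,
\[
 |\hat p(1)|\leq\|p-1\|_\infty\leq C\osc\log p\leq C'\|(\log p)'\|
 \leq C''\|(\log p)''\| ,
\]
with constants depending only on $\beta$. By \eqref{eq:chi},
\begin{equation}\label{eq:comp1}
 A_1(\Pi_n)+O(\Pi_n)^2\leq CD(\Pi_n)\leq C'\Var\chi_n .
\end{equation}
Conversely, if $p^1,\dots,p^4\in\mathcal P$ in \eqref{eq:rec}, the first two
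derivatives of $P_\sigma q$ are bounded by
$C\|q-1\|_\infty\leq C'\sum_j\|(\log p^j)'\|$. Since the elements of $\mathcal P$
are uniformly bounded below and uniformly smooth,
\begin{equation}\label{eq:comp2}
 \Var\chi_n\leq CD(\Pi_{n-1}),\qquad n\geq2 .
\end{equation}

\textbf{Proof of 1.} Here $\Gamma_1<1$ and $\Gamma_1^n=L^{2-\beta^2/2\pi}$. Lemma
\ref{lem:diss} gives $D(\Pi_n)\leq C\Gamma_1^n$, and \eqref{eq:comp2} gives the
upper bound. By \eqref{eq:comp1}, $\sum_nO(\Pi_n)<\infty$. Lemma \ref{lem:growth}
then yields $A_1(\Pi_n)\geq c\,\Gamma_1^n$, and \eqref{eq:comp1} gives the lower
bound.

\textbf{Proof of 2.} Here $\Gamma_1=1$, so $D(\Pi_n)$ is nonincreasing. Any limit
point $\Pi$ of $(\Pi_n)$ satisfies $D(\cR\Pi)=D(\Pi)=\lim_nD(\Pi_n)$. It is
trivial by Lemma \ref{lem:diss}, and we conclude by \eqref{eq:comp2}.

\textbf{Proof of 3.} Only finitely many $d\geq1$ have $\Gamma_d>1$, and $d=1$ is
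one of them. Choose $\delta>0$ with $\Gamma_de^{-6\delta}>1$ for all these $d$.

\textbf{Step 1.} We claim that if $O(\cR^i\Pi)\leq\delta$ for all $i\geq0$, then
$\Sigma(\Pi)\subseteq d\Z$ for some $d\geq1$ with $\Gamma_d\leq1$. This is clear
for the trivial law. Otherwise let $d\Z$ be the group generated by $\Sigma(\Pi)$.
By Lemma \ref{lem:growth}, $d\in\Sigma(\cR^i\Pi)$ for some $i$. If $\Gamma_d>1$,
the same lemma shows that $A_d$ grows geometrically from then on. This
contradicts $A_d\leq1$.

\textbf{Step 2.} Let $(\Pi^i)_{i\in\Z}$ be a sequence in $\mathcal M$ with
$\Pi^{i+1}=\cR\Pi^i$, and suppose that $\Sigma(\Pi^1)\subseteq d\Z$ with
$\Gamma_d\leq1$. We claim that $\Pi^0$ is trivial. By Lemma \ref{lem:growth},
$\Sigma(\Pi^i)\subseteq d\Z$ for all $i\leq1$. By Lemma \ref{lem:diss},
$D(\Pi^i)$ increases to a finite limit $D_*\geq D(\Pi^0)$ as $i\to-\infty$. A
limit point $\Pi$ as $i\to-\infty$ satisfies $\Sigma(\Pi)\subseteq d\Z$ and
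$D(\cR\Pi)=D(\Pi)=D_*$. Lemma \ref{lem:diss} gives $D_*=0$.

\textbf{Step 3.} By \eqref{eq:comp1} it suffices to bound $\liminf_nO(\Pi_n)$
from below, uniformly in $\lambda\neq0$. Suppose this fails. For each integer
$j>1/\delta$ there is then a coupling $\lambda_j\neq0$ whose orbit $(\Pi_{j,n})_n$
satisfies $\liminf_nO(\Pi_{j,n})<1/j$. Since $1\in\Sigma(\Pi_{j,n})$, Step 1 shows
that $O(\Pi_{j,n})>\delta$ for infinitely many $n$. We can therefore find
$j\leq n_j<m_j$ with
\[
 O(\Pi_{j,n_j})>\delta,\qquad O(\Pi_{j,n})\leq\delta\ \ (n_j<n\leq m_j),\qquad
 O(\Pi_{j,m_j})<1/j .
\]
By compactness, $\Pi_{j,m_j}$ converges to the trivial law, which is fixed by the
continuous map $\cR$. Hence, for each fixed $i\geq1$, we have
$O(\Pi_{j,n_j+i})\leq\delta$ when $j$ is large.

Along a diagonal subsequence, $\Pi_{j,n_j+i}$ converges to some $\Pi^i$ for every
$i\in\Z$. The limit satisfies $\Pi^{i+1}=\cR\Pi^i$, $O(\Pi^0)\geq\delta$, and
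$O(\Pi^i)\leq\delta$ for $i\geq1$. Step 1 applied to $\Pi^1$, followed by Step 2,
shows that $\Pi^0$ is trivial. This contradicts $O(\Pi^0)\geq\delta$.
\hfill$\Box$

\appendix
\section{Green function and energy estimates}\label{app}

\begin{lemma}\label{lem:green}
There is an absolute constant $C$ such that $G(x,x)\leq\frac1{2\pi}\log L+C$ for
all $x\in\Lambda$. For $x\in\cC$, $v\in\R^N$, $|s|\leq\pi/\beta$ and
$f=\sum_kv_kh_k-s\Delta\delta_x$,
\[
 (h_k,Gh_k)\leq C',\qquad(f,Gf)\leq C'(1+|v|^2),
\]
where $C'$ depends only on $K$, $\Psi$ and $\beta$.
\end{lemma}

\begin{proof}
The potential kernel $\mathfrak a$ of $\Z^2$, normalised by
$\Delta\mathfrak a=\delta_0$ and $\mathfrak a(0)=0$, satisfies
$\mathfrak a(z)=\frac1{2\pi}\log|z|+O(1)$ for $z\neq0$
\cite[Theorem 4.4.4]{LL}. The function $y\mapsto G(y,x)+\mathfrak a(y-x)$ is
harmonic in $\Lambda$ and equals $\mathfrak a(y-x)$ on the outer boundary. The
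maximum principle gives the first bound. Since $L<b^{n+1}$, it also bounds
$(h_N,Gh_N)=G(x,x)/n$.

Let $k\leq n$, and let $r$ be the side of $Q_{k-1}$. The gradient of $e_k$ is
$O(1/r)$ and is supported on $O(r^2)$ edges, so
$(h_k,Gh_k)=\|\nabla e_k\|_2^2\leq C'$. If $k<j\leq n$, then $e_k$ takes the same
value at both ends of every edge on which $\nabla e_j\neq0$. So $e_1,\dots,e_n$
are orthogonal for the Dirichlet form. The bound on $(f,Gf)$ follows from the
triangle inequality for the three parts $\sum_{k\leq n}v_ke_k$, $v_Ne_N$ and
$s\delta_x$ of $Gf$.
\end{proof}

\end{document}
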